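# Quasimorphisms or a quasi-tree: an alternative for subgroups of big mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavard and Walker proved that a subgroup of a big mapping class group has an infinite-dimensional space of quasimorphisms if it contains two loxodromic isometries of the loop graph with different weights. We prove the same conclusion for every non-elementary subgroup outside a rigid exceptional class. Exceptional groups have all translation lengths in a cyclic subgroup of $\mathbb R$, have orbits quasi-isometric to trees, and have limit set homeomorphic to the irrationals. The exception is necessary: we construct a finitely generated non-elementary subgroup with no unbounded quasimorphism. For quasi-cocycles with values in $\ell^q$ of pairs of loops, there is no exception.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type, without boundary, with an isolated puncture $p$. Let $\Gamma$ be the group of orientation-preserving mapping classes fixing $p$. The *loop graph* $L$ has a vertex for each isotopy class of essential simple loops based at $p$, and its edges record disjointness. It is Gromov hyperbolic [Ba, AFP, BW], and $\Gamma$ acts on it by isometries.

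A subgroup $G\le\Gamma$ is *non-elementary* if it contains two loxodromics with disjoint fixed point sets in $\partial L$. We write $\Lambda(G)$ for its limit set and $\tau(g)$ for the stable translation length of $g$. We write $\widetilde Q(G)$ for the space of quasimorphisms modulo bounded functions and homomorphisms. It embeds in $H^2_b(G;\mathbb R)$.

### Known results

Bavard [Ba] proved that $\widetilde Q(\Gamma)$ is infinite-dimensional when $S$ is the plane minus a Cantor set. For subgroups, the best criteria I know are the following.

* **Bavard–Walker** [BW, Theorem 9.1.1] attach a positive integer $w(g)$, the *weight*, to each loxodromic $g$. If $G$ contains two loxodromics of different weights, then $\widetilde Q(G)$ is infinite-dimensional.
* **Rasmussen** [Ra, Corollary 1.2] proved that $H^2_b(G;\mathbb R)$ is infinite-dimensional if $G$ is non-elementary and some element of $G$ restricts to a pseudo-Anosov map on a finite-type subsurface containing $p$. He also proved that these are the only WWPD elements of $\Gamma$.
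* **Horbez–Qing–Rafi** [HQR, §2.4] give a criterion of the same kind for general nondisplaceable subsurfaces. It also requires pseudo-Anosov maps on a subsurface of finite type.

Many loxodromics preserve no such subsurface [Ba, MV]. These criteria leave open the case of a non-elementary group whose loxodromics are all of this kind and share one weight.

### New results

In Section 3 we attach to each loxodromic $g$ a canonical $g$-invariant set of loops $A(g)$, its *axis*. It consists of a finite number $n(g)\ge1$ of $\langle g\rangle$-orbits.

**Theorem A.** *Let $G\le\Gamma$ be non-elementary. Then $\widetilde Q(G)$ is infinite-dimensional unless all five of the following statements hold.*

1. *For any loxodromics $g,h\in G$ we have $w(g)=w(h)$, and every finite subset of $A(h)$ lies in a $G$-translate of $A(g)$.*
2. *There is $c>0$ with $\tau(g)=c\,n(g)$ for every loxodromic $g\in G$. In particular $\tau(G)\subset c\mathbb Z$.*
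3. *$G$ acts coboundedly on a quasi-tree that embeds equivariantly and quasi-isometrically in $L$. In particular $G$ has no parabolic element.*
4. *$\Lambda(G)$ is homeomorphic to $\mathbb R\setminus\mathbb Q$.*
5. *For every loxodromic $g\in G$ there are $b\in A(g)$ and $k\ge1$ with the following property. For every $N\ge k$, some $\psi\in G$ fixes $g^{-k}b,g^{-k-1}b,\dots,g^{-N}b$, while the orbit $\langle\psi\rangle b$ is infinite.*

*Conversely, suppose (1) holds, and let $o$ be a vertex of $L$. Then every quasimorphism $q$ on $G$ satisfying $|q(\varphi)|\le M\,d(o,\varphi o)+M$ for some $M$ is bounded.*

So (1) is exactly the obstruction to quasimorphisms controlled by the loop graph. The theorem of Bavard and Walker is the first clause of (1). Rasmussen's criterion follows from (5), as item (a) below shows.

**Corollary.** *A non-elementary $G\le\Gamma$ has infinite-dimensional $\widetilde Q(G)$ if any one of the following holds.*

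* (a) *Some element of $G$ restricts to a pseudo-Anosov map on a finite-type subsurface containing $p$.*
* (b) *The translation lengths of $G$ generate a non-discrete subgroup of $\mathbb R$.*
* (c) *$G$ contains a parabolic element, or its orbits in $L$ are not quasiconvex.*
* (d) *$\Lambda(G)$ is compact, or is not totally disconnected.*
* (e) *The stabilizer in $G$ of every loop is virtually polycyclic. This holds, for example, if all non-trivial elements of $G$ are loxodromic.*

One might expect that every non-elementary subgroup has infinite-dimensional $\widetilde Q$, as in finite type [BF]. This is false.

**Theorem B.** *Let $S$ be the plane minus a Cantor set, the plane minus an infinite closed discrete set, or the once-punctured one-ended surface of infinite genus. Then $\Gamma$ has a finitely generated non-elementary subgroup $G$ on which every quasimorphism is bounded. Moreover $\dim H^2_b(G;\mathbb R)\le1$.*

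By Theorem A, no subgroup of this group satisfies the hypothesis of Bavard–Walker or of Rasmussen. Its Schottky subgroups do satisfy (d). So the hypothesis of Theorem A is strictly weaker than those two hypotheses taken together.

With coefficients, no extra hypothesis is needed. Let $\mathcal P$ be the set of ordered pairs of loops, and let $\mathcal P_n$ be the subset of pairs at distance $n$.

**Theorem C.** *Let $G\le\Gamma$ be any non-elementary subgroup. For infinitely many $n$ there is a quasi-cocycle $\Gamma\to\ell^1(\mathcal P_n)$ whose coboundary is non-zero in $H_b^2(G;\ell^q(\mathcal P_n))$ for all $1\le q<\infty$. In particular, the space of quasi-cocycles $G\to\ell^q(\mathcal P)$, modulo cocycles and bounded maps, is infinite-dimensional.*

The main new tool is Proposition 3.4: two translates of $A(g)$ that fellow-travel for a long time *coincide* along the middle of the overlap. This holds for every loxodromic and serves as a substitute for WWPD.

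I do not know whether the quasi-tree in (3) can always be replaced by a simplicial tree.

## 2. Background

### 2.1. Hyperbolic geometry

Let $\bar L$ be the union of $\partial L$ and the vertex set of $L$. Write $B(a,r)$ for the closed ball and $(x|y)_o$ for the Gromov product, which is $1$-Lipschitz in $o$. Fix $\delta>0$ such that, for all $x,y,z\in\bar L$ and all vertices $o,o'$,
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta,\tag{2.1}$$
$$(x|y)_{o'}\ge (x|y)_o+d(o,o')-(x|o')_o-(y|o')_o-\delta,\tag{2.2}$$
and $(x|o)_{o'}+(x|o')_o$ is within $\delta$ of $d(o,o')$.

We write $g^-$ and $g^+$ for the repelling and attracting points of a loxodromic $g$. For a non-elementary group $G$ we use the following standard facts [DSU].

* The limit set is perfect.
* The pairs $(h^-,h^+)$, with $h\in G$ loxodromic, are dense in $\Lambda(G)^2$.
* Every loxodromic of $G$ has a power in a free subgroup of rank two whose orbit map is a quasi-isometric embedding.

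For loxodromics $g,h\in G$, write $h\sim g$ if $(h^-,h^+)$ lies in the closure of $G\cdot(g^-,g^+)$. Equivalently, arbitrarily long segments of their quasi-axes can be made to fellow-travel, with matching orientations, by elements of $G$. This is the equivalence relation of Bestvina and Fujiwara. Borrowing a word from [OO], call $G$ *isotropic* if all its loxodromics are equivalent.

**Theorem 2.1** ([BF, Theorem 1 and Proposition 2]). *If $G$ is non-elementary and not isotropic, then $\widetilde Q(G)$ is infinite-dimensional. Moreover $G$ then contains loxodromics $g,h$ with $h\not\sim g$ and $h\not\sim g^{-1}$.*

In [BF] the two inequivalent loxodromics are assumed independent. This can be arranged by conjugating one of them.

### 2.2. Rays

Give $S$ a complete hyperbolic metric of the first kind with a cusp at $p$. The oriented geodesics issuing from $p$ form a circle $\mathbb S$. The simple ones are called *rays*. Oriented loops are rays. We use four results of Bavard and Walker.

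* **(R1)** A lift of a mapping class induces an orientation-preserving homeomorphism of $\partial\mathbb H^2$. This gives an action of $\Gamma$ on $\mathbb S$ by orientation-preserving homeomorphisms, which preserves the set of rays [BW, Lemma 5.5.1 and its proof].
* **(R2)** Each $\xi\in\partial L$ corresponds equivariantly to a non-empty set $C(\xi)$ of rays that are not loops. These rays are called *high-filling*. If $\xi\ne\eta$, then every ray of $C(\xi)$ crosses every ray of $C(\eta)$ [BW, Theorems 5.7.1 and 6.3.1].
* **(R3)** If $C(\xi)$ is finite and lies in an open set $U\subset\mathbb S$, then $C(\eta)\subset U$ for all $\eta$ near $\xi$ [BW, Proposition 6.5.2]. See also [Ra, Lemma 3.1].
* **(R4)** If $g$ is loxodromic, then $C(g^-)$ and $C(g^+)$ have the same finite cardinality $w(g)$, and their points alternate around $\mathbb S$ [BW, Theorem 7.1.1].

An orientation-preserving circle homeomorphism with a fixed point fixes all its periodic points. So (R1) gives:

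* **(R5)** If $\psi\in\Gamma$ fixes an oriented loop, then it fixes, with its orientation, every loop whose $\langle\psi\rangle$-orbit is finite.

## 3. Canonical axes

We apply the unicorn construction of Hensel, Przytycki and Webb [HPW] to a pair of high-filling rays. Infinite unicorn paths appear in [Ph, BW].

Fix a horoball neighbourhood of $p$ so small that every simple geodesic entering it runs straight to $p$. Parametrize each high-filling ray by arc length so that it leaves this neighbourhood at time $0$. It never returns.

For distinct high-filling rays $\mu,\lambda$, put
$$\operatorname{Cr}(\mu,\lambda)=\{(s,t):\mu(s)=\lambda(t)\}\subset[0,\infty)^2.$$
Crossings are transverse, so bounded subsets of $\operatorname{Cr}(\mu,\lambda)$ are finite. The rays are simple, so distinct crossings differ in both coordinates.

Call a crossing $(s,t)$ *minimal* if no other crossing $(s',t')$ has $s'\le s$ and $t'\le t$. For a minimal crossing, $\mu(-\infty,s]\cup\lambda(-\infty,t]$ is a simple loop. A lift of it joins the initial points of two crossing geodesics of $\mathbb H^2$. These points are distinct, so the loop is essential. We call it a *unicorn* of $(\mu,\lambda)$.

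**Lemma 3.1.** *Each $\varphi\in\Gamma$ induces a bijection $\operatorname{Cr}(\mu,\lambda)\to\operatorname{Cr}(\varphi\mu,\varphi\lambda)$ that preserves the order in each coordinate. If a minimal crossing has unicorn $a$, its image has unicorn $\varphi a$.*

*Proof.* Crossings correspond to $\pi_1(S)$-orbits of pairs $(m,l)$, where $m$ is a lift of $\mu$, $l$ is a lift of $\lambda$, and their endpoints are linked. By (R1) this gives the bijection.

To compare the first coordinates of two crossings, represent them as $(m,l)$ and $(m,l')$ with the same $m$. The geodesics $l$ and $l'$ are disjoint. So $m$ meets $l$ first exactly when $l$ separates the initial point of $m$ from $l'$. This depends only on the cyclic order of the endpoints. The second coordinate is treated in the same way.

Finally, the unicorn of $(m,l)$ is represented by the geodesic joining the initial points of $m$ and $l$. ∎

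**Lemma 3.2.** *If $a$ is a unicorn of $(\mu,\lambda)$, then it is a unicorn of every pair of high-filling rays sufficiently close to $(\mu,\lambda)$ in $\mathbb S\times\mathbb S$.*

*Proof.* Let $(\mu_i,\lambda_i)\to(\mu,\lambda)$. The parametrized rays converge uniformly on compact intervals. Let $a$ come from the minimal crossing $(s,t)$, represented by lifts $(m,l)$.

Choose lifts $m_i\to m$ and $l_i\to l$ with the same initial points as $m$ and $l$. For large $i$ they cross at parameters $(s_i,t_i)\to(s,t)$. If this crossing is minimal, its unicorn is $a$.

Suppose it is not minimal for infinitely many $i$, and choose smaller crossings $(s_i',t_i')$. A subsequence of these converges to a crossing of $(\mu,\lambda)$ in $[0,s]\times[0,t]$, which must be $(s,t)$. Then arbitrarily short segments of the distinct geodesics $\mu_i$ and $\lambda_i$ meet twice inside a fixed embedded hyperbolic disc. This is impossible. ∎

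**Definition.** The *axis* $A(g)$ of a loxodromic $g$ is the set of all unicorns of all pairs in $C(g^-)\times C(g^+)$.

By Lemma 3.1, $A(\varphi g\varphi^{-1})=\varphi A(g)$ for all $\varphi\in\Gamma$.

**Lemma 3.3.** *$A(g)$ is a non-empty finite union of $\langle g\rangle$-orbits.*

*Proof.* By (R4) there are finitely many pairs $(\mu,\lambda)$, and some power $g^k$ with $k\ge 1$ fixes them all. By (R2) each pair has a crossing, hence a minimal one.

Order the minimal crossings of one pair by increasing $t$. Then $s$ decreases, so only finitely many lie between any two. This ordered set is therefore isomorphic to an interval of $\mathbb Z$.

By Lemma 3.1, $g^k$ acts on it by an order automorphism. There is no fixed point, because a loxodromic fixes no loop. So the interval is $\mathbb Z$ and $g^k$ acts as a non-trivial translation, with finitely many orbits. ∎

**Proposition 3.4 (rigidity of axes).** *For every loxodromic $g\in\Gamma$ there is $R>0$ with the following property. Let $a\in A(g)$, and let $h\in\Gamma$ be a loxodromic with*
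$$(g^-|h^-)_a\ge R\qquad\text{and}\qquad (g^+|h^+)_a\ge R.$$
*Then $w(h)\le w(g)$. If $w(h)=w(g)$, then $a\in A(h)$.*

*Proof.* By Lemma 3.3 and equivariance, it suffices to find $R$ for a single loop $a$. Suppose $a$ is a unicorn of $(\mu,\lambda)\in C(g^-)\times C(g^+)$.

Choose pairwise disjoint open arcs $I_\nu\ni\nu$ of $\mathbb S$, for $\nu\in C(g^-)\cup C(g^+)$. By Lemma 3.2 we may take them so small that $a$ is a unicorn of every pair of high-filling rays in $I_\mu\times I_\lambda$. By (R3), if $R$ is large, then
$$C(h^-)\subset\bigcup_{\nu\in C(g^-)}I_\nu,\qquad C(h^+)\subset\bigcup_{\nu\in C(g^+)}I_\nu .$$

Let $\nu\in C(g^+)$. The arc $I_\nu$ misses $C(h^-)$. Since $C(h^-)$ and $C(h^+)$ alternate, $I_\nu$ contains at most one point of $C(h^+)$. The same holds with the signs exchanged. Hence $w(h)\le w(g)$.

If equality holds, every arc is occupied. In particular $I_\mu$ meets $C(h^-)$ and $I_\lambda$ meets $C(h^+)$. So $a\in A(h)$. ∎

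Once a loxodromic $g$ is fixed, put $A=A(g)$. A *line* is a translate $\ell=\varphi A$ together with its endpoints $\ell^\pm=\varphi g^\pm$. The notation $O(1)$ denotes a quantity bounded in terms of $g$ and $\delta$ only. Lemma 3.3 and Proposition 3.4 give:

* **(L1)** Each line is at Hausdorff distance $O(1)$ from a uniform quasi-geodesic joining its endpoints. In particular $d(y,\ell)=(\ell^-|\ell^+)_y+O(1)$.
* **(L2)** The cardinality of $\ell\cap B(y,r)$ is bounded in terms of $g$ and $r$.
* **(L3)** If $a\in\ell$ and $(\ell^\pm|\ell'^\pm)_a\ge R$ for both signs, then $a\in\ell'$.

## 4. Proof of Theorem A

By Theorem 2.1, it suffices to prove (1)–(5) for isotropic $G$, and then the converse. We assume that $G$ is isotropic in §§4.1–4.4, and write $\Lambda=\Lambda(G)$.

### 4.1. Statements (1) and (2)

Let $g,h\in G$ be loxodromic. Choose $\varphi_i\in G$ with $\varphi_ig^\pm\to h^\pm$. Apply Proposition 3.4 with $h$ as the fixed element and $\varphi_ig\varphi_i^{-1}$ as the nearby one. This gives $w(g)\le w(h)$, and equality follows by symmetry. The proposition then shows that each $a\in A(h)$ lies in $\varphi_iA(g)$ for all large $i$. This proves (1).

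The group $\langle g\rangle$ acts freely on $A(g)$ with $n(g)$ orbits. Therefore
$$|A(g)\cap B(a,r)|=\frac{2n(g)}{\tau(g)}\,r+o(r)\qquad(r\to\infty),$$
uniformly in $a\in A(g)$. Applying (1) to the finite sets $A(h)\cap B(a,r)$ with $a\in A(h)$ gives $n(h)/\tau(h)\le n(g)/\tau(g)$. By symmetry the two ratios are equal. This proves (2).

### 4.2. Statement (3)

Fix any loxodromic $g\in G$. In §§4.2–4.4, lines are $G$-translates of $A=A(g)$. By isotropy, their endpoint pairs are dense in $\Lambda^2$. Let $V$ be the union of all lines. It consists of finitely many $G$-orbits.

If $y\in\ell$ and $o$ is any vertex, then (L1) and (2.1) show that some endpoint $\xi$ of $\ell$ satisfies
$$(\xi|o)_y=O(1),\qquad\text{and hence}\qquad(\xi|y)_o\ge d(o,y)-O(1).\tag{4.1}$$

**Step 1: any $y,z\in V$ lie within $O(1)$ of a common line.**

We may assume that $d(y,z)$ is large. By (4.1), choose $\xi,\eta\in\Lambda$ with $(\xi|z)_y=O(1)$ and $(\eta|y)_z=O(1)$. Then $(\eta|z)_y$ is large, so (2.1) gives $(\xi|\eta)_y=O(1)$. Likewise $(\xi|\eta)_z=O(1)$. By (L1), any line with endpoints close enough to $(\xi,\eta)$ passes within $O(1)$ of both points.

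Consequently $V$ is quasiconvex. Let $X$ be the graph on $V$ in which two vertices are adjacent if their distance in $L$ is at most a large fixed constant. Then $X$ is connected, $G$ acts on it coboundedly, and the inclusion of its vertex set in $L$ is a quasi-isometric embedding.

**Step 2: a chain property.**

For $a\in V$, let $Z_a\subset\Lambda^2$ be the closure of $\{(\ell^-,\ell^+):a\in\ell\}$. By (L1), $Z_a$ misses the diagonal. We claim that
$$(\xi,\eta)\in Z_a,\quad \eta'\in\Lambda,\quad(\eta|\eta')_a\ge R+2\delta\quad\Longrightarrow\quad(\xi,\eta')\in Z_a.\tag{4.2}$$
Choose lines $\ell_i\ni a$ whose endpoints tend to $(\xi,\eta)$. By density, choose lines $\ell_i'$ whose endpoints tend to $(\xi,\eta')$. By (2.1) and (L3), $a\in\ell'_i$ for all large $i$. This proves (4.2).

**Step 3: $X$ is a quasi-tree.**

We use Manning's bottleneck criterion [Ma1, Theorem 4.6]. It suffices to show that every path in $X$ between vertices $y,z$ passes uniformly close to the midpoint of a geodesic $[y,z]$ of $X$.

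Take a line $\ell$ as in Step 1. By the Morse lemma there is $a\in\ell$ within $O(1)$ of that midpoint. Suppose that a path $y=y_0,\dots,y_m=z$ in $X$ avoids $B(a,r)$, with $r$ large. After exchanging $y$ and $z$ if necessary,
$$(\ell^-|y)_a\ge r-O(1),\qquad(\ell^+|z)_a\ge r-O(1).$$
By (4.1), choose $\eta_i\in\Lambda$ with $(\eta_i|y_i)_a\ge r-O(1)$. We also have $(y_i|y_{i+1})_a\ge r-O(1)$. So consecutive terms of
$$\ell^+,\ \eta_m,\ \dots,\ \eta_0,\ \ell^-$$
have Gromov product at least $r-O(1)$ at $a$, with a constant independent of $m$.

Suppose this bound is at least $R+2\delta$. Start from $(\ell^-,\ell^+)\in Z_a$ and apply (4.2) repeatedly. We obtain $(\ell^-,\ell^-)\in Z_a$, a contradiction. Hence $r=O(1)$, as required.

Every isometry of a quasi-tree is elliptic or loxodromic [Ma2, Corollary 3.6]. This proves (3).

### 4.3. Statement (5)

Let $r_0=\max_{a\in A}d(a,ga)$, which is finite by Lemma 3.3.

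**Lemma 4.1.** *Suppose $\psi\in G$ fixes $a\in A$ with its orientation, and $(\psi g^\pm|g^\pm)_a\ge R+r_0$ for both signs. Then $\psi$ fixes $g^{-1}a$ with its orientation.*

*Proof.* The set $E=A\cap B(a,r_0)$ is finite and contains $g^{-1}a$. By (L3), $E\subset\psi A$. Since $\psi$ fixes $a$, it follows that $\psi^{-1}E\subset E$. So $\psi$ permutes $E$, and (R5) applies. ∎

Choose $2n(g)+1$ distinct points $\eta_i\in\Lambda\setminus\{g^-\}$. Let $R_1$ be large compared with $R+r_0$ and the constants $O(1)$. Choose an oriented loop $a_0\in A$ so far towards $g^-$ that $(g^+|\eta_i)_{a_0}\ge R_1$ for all $i$.

For each $i$, choose a sequence $\varphi_{i,m}\in G$ with
$$\varphi_{i,m}(g^-,g^+)\to(g^-,\eta_i)\qquad(m\to\infty).$$
By (L3), $\varphi_{i,m}^{-1}a_0\in A$ for large $m$.

The oriented loops of $A$ form $2n(g)$ orbits under $\langle g\rangle$. Apply the pigeonhole principle, pass to a subsequence, and multiply the $\varphi_{i,m}$ on the right by powers of $g$. We obtain indices $i\ne j$ and an oriented loop $a\in A$ such that $\varphi_{i,m}a=\varphi_{j,m}a=a_0$ for all $m$.

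Put $\psi_m=\varphi_{j,m}^{-1}\varphi_{i,m}$. It fixes the oriented loop $a$, and
$$(\psi_mg^\pm|g^\pm)_a=(\varphi_{i,m}g^\pm|\varphi_{j,m}g^\pm)_{a_0}.$$
Since $\eta_i\ne\eta_j$, there is $M<\infty$ such that, after discarding finitely many $m$,
$$(\psi_mg^-|g^-)_a\to\infty,\qquad R_1-3\delta\le(\psi_mg^+|g^+)_a\le M.\tag{4.3}$$

For $t\ge0$ we have $(g^+|g^{-t}a)_a=O(1)$. By (2.1) and (4.3), also $(\psi_mg^+|g^{-t}a)_a=O(1)$. So (2.2) gives
$$(\psi_mg^+|g^+)_{g^{-t}a}\ge R_1-O(1)\ge R+r_0 .$$
For fixed $t$, we also have $(\psi_mg^-|g^-)_{g^{-t}a}\to\infty$ as $m\to\infty$. By Lemma 4.1 and induction on $t$, the element $\psi_m$ fixes the oriented loops $a,g^{-1}a,\dots,g^{-t}a$ once $m$ is large enough.

Now put $b=g^ka$. If $\psi_mb=b$, then
$$(\psi_mg^+|b)_a=(g^+|b)_a\ge d(a,b)-O(1).$$
Hence $(\psi_mg^+|g^+)_a\ge d(a,b)-O(1)$. For a large $k$, chosen independently of $m$, this contradicts (4.3). So $\psi_m$ moves $b$, and by (R5) the orbit $\langle\psi_m\rangle b$ is infinite. This proves (5).

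### 4.4. Statement (4)

By (3), $\Lambda\cong\partial X$ is homeomorphic to the boundary of a tree. It is therefore zero-dimensional and completely metrizable. It is separable because $X$ is countable. By the Alexandrov–Urysohn theorem [Ke, Theorem 7.7], it remains to show that compact subsets of $\Lambda$ have empty interior.

First suppose that $\Lambda$ is compact. By (5) there are $a,b\in A$ and $\psi\in G$ such that $\psi a=a$ and $\langle\psi\rangle b$ is infinite. Choose integers $m_1<m_2<\cdots$ such that $\psi^{m_i}(g^-,g^+)$ converges. For a fixed large $i$ and all $j>i$,
$$(\psi^{m_i}g^\pm|\psi^{m_j}g^\pm)_a\ge R+d(a,b).$$
The loop $\psi^{m_j}b$ lies on $\psi^{m_j}A$, at distance $d(a,b)$ from $a$. By (L3) it also lies on $\psi^{m_i}A$. So this line has infinitely many points in one ball, contradicting (L2). Hence $\Lambda$ is not compact.

Now suppose that a compact set $K\subset\Lambda$ has non-empty interior. Choose a loxodromic $h\in G$ with both fixed points in that interior. North–south dynamics gives $\Lambda=K\cup h^mK$ for large $m$. Then $\Lambda$ is compact, a contradiction. This proves (4).

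### 4.5. The converse

Assume (1). Let $g,h\in G$ be loxodromic and let $a\in A(h)$. Choose $\varphi_m\in G$ with $h^{-m}a,h^ma\in\varphi_mA(g)$. By (L1), a subsequence of $\varphi_m(g^-,g^+)$ converges to $(h^-,h^+)$ or to $(h^+,h^-)$. So $h\sim g$ or $h\sim g^{-1}$. By Theorem 2.1, $G$ is isotropic.

The rest is a standard argument; compare [OO]. Let $q$ be as in the statement. Replacing $q$ by its homogenization changes it by a bounded amount, so assume $q$ is homogeneous. Then $q$ vanishes on every element with $\tau=0$.

If $g$ is loxodromic, then $g\sim g^{-1}$. So there is a constant $K$ such that, for each large $m$, there are $\varphi\in G$ and $j\ge0$ with
$$d(\varphi o,o)\le K,\qquad d(\varphi g^mo,g^{-j}o)\le K.$$
Thus $q(\varphi)$ and $q(g^j\varphi g^m)$ are bounded independently of $m$. Hence $(j+m)q(g)$ is bounded, and $q(g)=0$. This completes the proof of Theorem A. ∎

### 4.6. Proof of the Corollary

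Items (b), (c) and (d) contradict (2), (3) and (4) respectively.

For (a), let $g$ restrict to a pseudo-Anosov map on $Y\ni p$. Then $g$ is loxodromic and the rays of $C(g^\pm)$ lie in $Y$ [BW, §8]. So every $b\in A(g)$ lies in $Y$. Given $k$, the loops $g^{-k}b$ and $g^{-N}b$ fill $Y$ when $N$ is large. A mapping class fixing both has a power that fixes every loop in $Y$. This contradicts (5).

For (e), suppose (5) holds. Let $H_N$ be the pointwise stabilizer in $G$ of $\{b,gb,\dots,g^Nb\}$. Conjugating (5) by $g^N$ shows that $H_N$ has infinite index in $H_{N-k}$. So every step of the chain $H_0>H_k>H_{2k}>\cdots$ has infinite index. This is impossible in a virtually polycyclic group, because the Hirsch length would drop at each step. ∎

## 5. Proof of Theorem B

We first construct a group acting on a planar tree. We then embed it in $\Gamma$ by pushing the puncture along a tangled image of that tree.

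### 5.1. The group

The group is an infinite-valence version of Le Boudec's groups with almost prescribed local action [LB].

Let $D=\mathbb Z[\frac12]/\mathbb Z$, and let $T$ be Thompson's circle group. We use these standard facts (see [Ca, §5.2]):

* $T$ is finitely generated and uniformly perfect.
* $T$ is transitive on ordered pairs, and on positively ordered triples, of distinct points of $D$.
* $T$ contains the dyadic rotations, which act simply transitively on $D$.

Let $\mathcal T$ be the regular tree of countably infinite valence. At each vertex, label the incident edges bijectively by $D$. An automorphism $f$ then has a *local action* $\sigma(f,v)\in\operatorname{Sym}(D)$ at each vertex $v$. Define
$$G=\{f:\ \sigma(f,v)\in T\text{ for all }v,\text{ and }\sigma(f,v)\text{ is a rotation for all but finitely many }v\}.$$
Call $v$ *singular* for $f$ if $\sigma(f,v)$ is not a rotation.

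An automorphism can be built outward from one vertex or edge. At each new vertex, exactly one rotation is compatible with the edge already mapped. This has two consequences.

* The subgroup $G_0$ of elements with no singular vertex acts simply transitively on oriented edges.
* The subgroup $T_v$ of elements that fix $v$ and are non-singular at all other vertices is isomorphic to $T$, via $\sigma(\cdot,v)$.

**Finite generation.** Suppose $v$ is singular for $f$. Choose $k\in T_v$ such that $\sigma(f,v)\sigma(k,v)$ is a rotation. Then $fk$ has fewer singular vertices than $f$. For later use, note that $k$ can be chosen to fix any prescribed edge at $v$.

So $G$ is generated by $G_0$ and the groups $T_v$, which are conjugate under $G_0$. Fix a vertex $v_0$, and let $s\in G_0$ invert an edge $e_0$ at $v_0$. The element $s$ and the rotations in $T_{v_0}$ generate a subgroup of $G_0$ that is transitive on oriented edges, so they generate $G_0$. Hence $G=\langle T_{v_0},s\rangle$ is finitely generated.

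**An orbit of ends.** Call a path *straight* at a vertex if its two edges there have labels differing by $\frac12$. Let $\Omega$ be the set of ends represented by eventually straight rays. It is $G$-invariant.

Three distinct ends span a tripod, and the labels at its centre give the triple a cyclic orientation. The group $G$ is transitive on positively oriented triples in $\Omega$. Indeed, given two such tripods, use local actions in $T$ to match them out to a radius beyond which both are straight. Use rotations at all other vertices. In particular, $G$ is $2$-transitive on $\Omega$.

Let $t\in G_0$ translate the straight line through $e_0$ by one edge, towards an end $\xi$. Then $sts^{-1}=t^{-1}$. The stabilizer of $\xi$ is $G_\xi=N\rtimes\langle t\rangle$, where $N$ consists of the elements that fix some ray to $\xi$ pointwise.

**Lemma 5.1.** $H^2_b(G_\xi;\mathbb R)=0$.

*Proof.* Take finitely many elements of $N$. They have finitely many singular vertices in total. So there is an edge $uv$, with $v$ nearer to $\xi$, such that they all fix the half-tree on the side of $v$ pointwise. They are therefore supported in the half-tree $U$ on the side of $u$.

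Choose $k\in T_v$ that fixes the edge towards $\xi$ and moves the edge $uv$. Then $k\in N$ and $kU\cap U=\emptyset$. Thus every finitely generated subgroup of $N$ commutes with one of its conjugates in $N$.

Groups with this property have $H^2_b(\,\cdot\,;\mathbb R)=0$ [FL, Theorem 1.2]. Since $G_\xi/N$ is amenable, $H^2_b(G_\xi;\mathbb R)$ injects into $H^2_b(N;\mathbb R)$. ∎

**Quasimorphisms.** Let $q$ be a homogeneous quasimorphism on $G$. It vanishes on each $T_v$ by uniform perfectness. It vanishes on $t$, because $t$ is conjugate to its inverse.

The reduction above, with $k$ always chosen to fix the edge towards $\xi$, shows that $N$ is generated by the subgroups $N\cap T_v$. Here we use that $N\cap G_0$ is trivial. By Lemma 5.1, $q$ is a homomorphism on $G_\xi$, so it vanishes on $G_\xi$.

By $2$-transitivity, $G=G_\xi\cup G_\xi sG_\xi$. So $q$ is bounded, hence zero. It follows that every quasimorphism on $G$ is bounded.

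**Bounded cohomology.** The resolution $\ell^\infty(\Omega^{\bullet+1})$ of $\mathbb R$ gives the standard spectral sequence
$$E_1^{i,j}=H_b^j\big(G;\ell^\infty(\Omega^{i+1})\big)\ \Longrightarrow\ H_b^{i+j}(G;\mathbb R).$$
See [Mo] for this and for Shapiro's lemma in bounded cohomology.

Shapiro's lemma and Lemma 5.1 give $E_1^{0,2}=0$. Also $E_1^{1,1}=0$, because $G$ has two orbits on $\Omega^2$ and $H^1_b(\,\cdot\,;\mathbb R)$ always vanishes. So $H^2_b(G;\mathbb R)$ is a quotient of $E_2^{2,0}$.

The term $E_2^{2,0}$ can be computed with invariant alternating cochains. By transitivity on positively oriented triples, the invariant alternating functions on $\Omega^3$ form a space of dimension at most one. Hence $\dim H^2_b(G;\mathbb R)\le1$.

### 5.2. An action on a surface

Blow up each point $d\in D$ of the circle to a parametrized closed interval $I_d$. The group $T$ acts on the resulting circle, preserving these parametrizations. By coning, it acts on the closed disc.

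Let $P$ be the union of the open disc and the interiors of the $I_d$. Attach a strip $(0,1)\times[0,1]$ to the interior of each $I_d$, along $(0,1)\times\{0\}$.

Take one copy $P_v$ of the resulting surface for each vertex $v$ of $\mathcal T$. For each edge $uv$, glue the free ends of the corresponding strips of $P_u$ and $P_v$ by $x\mapsto1-x$. The result is a simply connected non-compact surface without boundary, so it is a plane.

In every strip, in the same way, replace three disjoint discs lying off the middle arc $\{\frac12\}\times[0,1]$ by copies of a surface $Z$. We take $Z$ to be a disc minus a Cantor set, a twice-punctured disc, or a one-holed torus. Call the resulting surface $S_0$. The replaced discs form a locally finite family in the plane. So, by the classification of surfaces, $S_0$ minus a point is the corresponding surface $S$ of Theorem B.

The group $G$ acts on $S_0$ by orientation-preserving homeomorphisms: $f$ maps $P_v$ to $P_{fv}$ by $\sigma(f,v)$, using the identity in strip coordinates.

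Let $\mathcal T'$ be the barycentric subdivision of $\mathcal T$. Each vertex $u$ of $\mathcal T'$ determines a point $x_u\in S_0$, which is either the centre of a disc or the midpoint of a glued strip end. Let $L_u$ be the loop graph of $S_0\setminus\{x_u\}$ based at $x_u$.

An edge $e$ of $\mathcal T'$ joins a vertex $v$ of $\mathcal T$ to a midpoint $m$. We attach the following data to $e$.

* The arc $\alpha_e$ from $x_v$ to $x_m$, made of a radius followed by the middle arc of the strip.
* A graph $\Theta_e$. It consists of $\alpha_e$, three circles around the three copies of $Z$ in the strip, and three disjoint arcs in the strip joining these circles to interior points of $\alpha_e$.
* A regular neighbourhood $Y_e$ of $\Theta_e$, taken up to isotopy. It is an essential disc with three holes.
* A closed path $\omega_e$ in $\Theta_e$, based at $x_v$, that fills $Y_e$.
* For $u\in\{v,m\}$, the loop $a(e,u)\in L_u$ that follows $\Theta_e$ from $x_u$ to the first circle, goes around it, and returns.

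The group $G$ is transitive on the edges of $\mathcal T'$, and the stabilizer of $e$ fixes $\alpha_e$ and its strip pointwise. So these data can be chosen $G$-equivariantly. Let $L_u(e)\subset L_u$ be the set of loops contained in $Y_e$.

**Lemma 5.2.** *There is $K$ such that, for any distinct edges $e,e'$ of $\mathcal T'$ at a vertex $u$,*
$$d\big(a(e,u),a(e',u)\big)\le K\quad\text{and}\quad(b|b')_{a(e,u)}\le K\quad\text{for all }b\in L_u(e),\ b'\in L_u(e').$$

*Proof.* There are two $G$-orbits of ordered pairs $(e,e')$, so we may fix one pair. Only the second bound needs proof.

The graphs $\Theta_e$ and $\Theta_{e'}$ meet only at their common leaf $x_u$. So we may arrange that $Y_e\cap Y_{e'}$ is a disc $\Delta$ containing $x_u$, bounded by one arc of $\partial Y_e$ and one arc of $\partial Y_{e'}$. The boundary curves form no bigon in $S_0\setminus\{x_u\}$, so we may take them to be geodesic.

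There is a coarsely Lipschitz retraction $\pi:L_u\to L_u(e)$ [BW, §8.1]. To define it on a loop that leaves $Y_e$, follow the loop to its first point on $\partial Y_e$, go around that boundary component, and return. In particular $L_u(e)$ is quasiconvex, and so is $L_u(e')$.

Every loop in $Y_{e'}$ leaves $\Delta$, and it first does so through the arc of $\partial Y_e$. So $\pi$ is constant on $L_u(e')$. It follows that bounded neighbourhoods of $L_u(e)$ and $L_u(e')$ have bounded intersection.

Put $a=a(e,u)$, and consider the point of a geodesic $[a,b]$ at distance $(b|b')_a$ from $a$. It is uniformly close to $[a,b']$. By quasiconvexity it is within a bounded distance of both $L_u(e)$ and $L_u(e')$, independently of $b$ and $b'$. So it lies in a fixed bounded set. ∎

### 5.3. The embedding

A path $\gamma$ from $x$ to $y$ in $S_0$ defines an isotopy class of point-pushing maps $\operatorname{Push}_\gamma:(S_0,x)\to(S_0,y)$. This class depends only on the homotopy class of $\gamma$ and respects concatenation. For every homeomorphism $f$ we have $f\operatorname{Push}_\gamma f^{-1}=\operatorname{Push}_{f\gamma}$.

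Fix a large integer $n$. Define an equivariant map $j:\mathcal T'\to S_0$ by sending each edge $e$ to the path $\omega_e^n$ followed by $\alpha_e$. Put $p=x_{v_0}$ and
$$\rho(f)=\operatorname{Push}_{j[fv_0,v_0]}\circ f\in\Gamma.$$
Since $\mathcal T'$ is a tree,
$$\rho(f)\rho(h)=\operatorname{Push}_{j[fv_0,v_0]}\operatorname{Push}_{j[fhv_0,fv_0]}\,fh=\rho(fh).$$
So $\rho$ is a homomorphism.

Use the pushes along $j$ to identify every $L_u$ with $L=L_{v_0}$. The push along an edge $e=vm$ is supported in $Y_e$, so it identifies $L_v(e)$ with $L_m(e)$.

By Kra's theorem [Kr], $\operatorname{Push}_{\omega_e}$ is pseudo-Anosov on $Y_e\setminus\{x_v\}$. It is therefore loxodromic on $L_v$ [BW, §8]. Hence the distance $D_n=d(a(e,v),a(e,m))$, which does not depend on $e$, tends to infinity with $n$. The constant $K$ of Lemma 5.2 does not depend on $n$.

Let $u_0,\dots,u_k$ be a geodesic in $\mathcal T'$, with edges $e_1,\dots,e_k$. Put $z_0=a(e_1,u_0)$, and $z_i=a(e_i,u_i)$ for $i\ge1$. The loop $z_{i-1}$ is within $K$ of $a(e_i,u_{i-1})\in L_{u_i}(e_i)$, and $z_{i+1}\in L_{u_i}(e_{i+1})$. So Lemma 5.2 gives
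$$|d(z_{i-1},z_i)-D_n|\le K,\qquad(z_{i-1}|z_{i+1})_{z_i}\le2K.$$
Fix $n$ so large that the local-to-global principle for hyperbolic spaces gives $d(z_0,z_k)\ge k$ for all such sequences.

Let $o=a(e,v_0)$ for some edge $e$ at $v_0$. Given $f\in G$, apply the estimate to the geodesic $[v_0,fv_0]$ of $\mathcal T'$, of length $k$. The loops $o$ and $\rho(f)o=a(fe,fv_0)$ are within $K$ of $z_0$ and $z_k$ respectively. Therefore
$$k-2K\le d(o,\rho(f)o)\le k(D_n+K)+2K.$$

Thus $fv_0\mapsto\rho(f)o$ is a coarsely well-defined, coarsely equivariant quasi-isometric embedding $\mathcal T\to L$. The group $G$ contains independent translations of $\mathcal T$, so $\rho(G)$ is non-elementary.

The kernel of $\rho$ is normal and $G$ is vertex-transitive on $\mathcal T$. So an element of the kernel moves all vertices a uniformly bounded distance. It therefore fixes every end, and is trivial. This proves Theorem B. ∎

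## 6. Proof of Theorem C

We count long segments of translates of an axis, in the manner of Brooks, with a Lipschitz cut-off at infinity. Cut-offs of this kind were used by Hamenstädt [Ha]. Here Proposition 3.4 supplies the local finiteness that would otherwise come from a properness assumption.

### 6.1. Construction

Fix a loxodromic $g\in G$ and a loop $o\in A=A(g)$. Lines are now all the $\Gamma$-translates of $A$.

For small $\varepsilon>0$, the usual chain construction [DSU, §3.6] gives an equivariant family of symmetric functions $\varrho_a$ on $\bar L\times\bar L$, indexed by vertices $a$. They satisfy the triangle inequality, and
$$\tfrac14e^{-\varepsilon(x|y)_a}\le\varrho_a(x,y)\le e^{-\varepsilon(x|y)_a}.$$

By (L1), choose $K$ such that:

* $(\ell^-|\ell^+)_a\le K$ whenever $a\in\ell$;
* $(g^-|b)_a\le K$ and $(g^+|a)_b\le K$ whenever $a=g^{-m}o$ and $b=g^mo$ with $m\ge0$.

Put $K'=K+2\delta$.

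For distinct $x,y,z\in\bar L$ and an integer $t\ge0$, let $W_t(x;y,z)$ be the set of vertices $a$ with the following two properties:

* the smallest of $(x|y)_a,(x|z)_a,(y|z)_a$ is at most $K'$;
* the largest is $(y|z)_a$, and it lies in $[t,t+1)$.

By tree approximation, such a vertex is uniformly close to the point at distance $t$ from the centre of the tripod $xyz$, on the leg towards $x$. So each $W_t(x;y,z)$ lies in a ball of some radius $r=r(K',\delta)$. Enlarge $r$ so that, for vertices $x,y$, each $a$ with $(x|y)_a\le K'$ is within $r$ of a vertex of any geodesic $[x,y]$.

Now fix $n\ge1$, and put
$$R_n=R+K'+2r+2n+\delta,\qquad\theta=\tfrac14e^{-\varepsilon R_n}.$$
For $(a,b)\in\mathcal P_n$, let $\mathcal A(a,b)$ be the set of lines $\ell$ containing $a$ and $b$ with $(\ell^-|b)_a\le K$ and $(\ell^+|a)_b\le K$. For $x,y\in\bar L$ define
$$F(x,y)(a,b)=\sup_{\ell\in\mathcal A(a,b)}\max\{0,\ \theta-\varrho_a(x,\ell^-)-\varrho_b(y,\ell^+)\},$$
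with $\sup\emptyset=0$. The map $F$ is $\Gamma$-equivariant. Its $(a,b)$-coordinate is $1$-Lipschitz in $x$ for $\varrho_a$, and in $y$ for $\varrho_b$.

If $F(x,y)(a,b)\neq0$, then some $\ell\in\mathcal A(a,b)$ has $(x|\ell^-)_a>R_n$ and $(y|\ell^+)_b>R_n$. Call such a line a *witness*. By (2.1) we then have
$$(x|y)_a\le K',\qquad(x|y)_b\le K',\qquad(x|b)_a\le K'.\tag{6.1}$$

**Lemma 6.1.** *There is $M_n$ such that, for all $x,y\in\bar L$ and every ball of radius $r$, at most $M_n$ pairs $(a,b)$ in the support of $F(x,y)$ have $a$ in that ball.*

*Proof.* Fix one such pair $(a,b)$, with witness $\ell$. Let $(a',b')$ be another, with witness $\ell'$. For $u\in\{a',b'\}$ and both signs,
$$(\ell^\pm|\ell'^\pm)_u\ge R_n-2r-2n-\delta\ge R.$$
By (L3), both $a'$ and $b'$ lie in $\ell\cap B(a,2r+n)$. Now apply (L2). ∎

Put
$$f(x,y)=F(x,y)-F(y,x),\qquad \omega(x,y,z)=f(x,y)+f(y,z)+f(z,x).$$
Then $\omega$ is an alternating equivariant cocycle on $\bar L$.

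**Lemma 6.2.** $\sup_{x,y,z}\|\omega(x,y,z)\|_1<\infty$.

*Proof.* We may assume that $x,y,z$ are distinct. Let $(a,b)$ be in the support of $\omega(x,y,z)$. By (6.1), $a$ lies in some $W_t(x;y,z)$, or in one of the sets obtained by permuting $x,y,z$ cyclically. By Lemma 6.1, each of these sets accounts for at most $6M_n$ pairs. Every coordinate of $\omega$ has absolute value at most $3\theta$.

Suppose $a\in W_t(x;y,z)$ with $t>K'$. Then $f(y,z)(a,b)=0$ by (6.1). The Lipschitz property gives
$$|\omega(x,y,z)(a,b)|=|f(x,y)(a,b)-f(x,z)(a,b)|\le\varrho_a(y,z)+\varrho_b(y,z)\le2e^{-\varepsilon(t-n)}.$$
Summing over $t$ proves the lemma. ∎

For vertices $x,y$, the function $f(x,y)$ has finite support, by (6.1), Lemma 6.1 and the choice of $r$. So
$$c_n(\varphi)=f(o,\varphi o)$$
defines a map $\Gamma\to\ell^1(\mathcal P_n)$. It is a quasi-cocycle by Lemma 6.2, because
$$c_n(\varphi)+\varphi c_n(\psi)-c_n(\varphi\psi)=\omega(o,\varphi o,\varphi\psi o).$$

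### 6.2. Non-triviality

Choose a free subgroup $H\le G$ of rank two that contains a power of $g$ and whose orbit map is a quasi-isometric embedding. Then $\partial H$ embeds in $\partial L$, and its image contains $g^\pm$.

Give $\partial H$ the hitting measure of the simple random walk, which has full support. This $H$-space is amenable, and it is doubly ergodic for separable dual coefficient modules $E$ [BM, Ka]. Consequently $H^2_b(H;E)$ is the space of bounded alternating equivariant weak-$*$ measurable cocycles $(\partial H)^3\to E$, up to equality almost everywhere [BM, Mo]. This applies to $E=\ell^q(\mathcal P_n)$ for $1\le q<\infty$.

Using the orbit map on $H$, we regard $\omega$ as a cocycle on the amenable $H$-space $H\sqcup\partial H$. Restriction to $H$ and restriction to $\partial H$ are maps of relatively injective strong resolutions that extend the identity of $E$. So the two restrictions of $\omega$ represent the same class [Mo, §7].

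Each coordinate of $\omega$ is continuous on $(\partial H)^3$. It therefore suffices to find one triple in $(\partial H)^3$ at which $\omega\ne0$.

Fix $\zeta\in\partial H\setminus\{g^\pm\}$. Put $a=g^{-m}o$, $b=g^mo$ and $n=d(a,b)$. The constant $K'$ does not depend on $n$. So for all large $m$,
$$(g^+|b)_a>K',\qquad(g^+|\zeta)_a>K',\qquad(g^-|\zeta)_b>K'.$$
By (6.1), five of the six terms of $\omega(g^-,g^+,\zeta)(a,b)$ vanish. The remaining term is $F(g^-,g^+)(a,b)$. It equals $\theta>0$, because $A\in\mathcal A(a,b)$.

So for infinitely many $n$ the coboundary of $c_n$ is non-zero in the bounded cohomology of $H$, and hence in that of $G$. The modules $\ell^q(\mathcal P_n)$ are complemented in $\ell^q(\mathcal P)$ and have disjoint supports. The classes obtained for different $n$ are therefore linearly independent. This proves Theorem C. ∎
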